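\documentclass[12pt]{article}

\usepackage[authoryear]{natbib}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{Teo}{Theorem}
\newtheorem{col}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{Gradient statistic: expansions of every order under sharp moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the null distribution function of the gradient statistic has an expansion to any
prescribed order $n^{-k}$ when the $j$th derivative of the log density has a local envelope with
$(2k+2)/j$ finite moments and a Cram\'er-type condition holds. Nuisance parameters are allowed, and
the support may depend on the parameter. For the expansion to order $n^{-1}$ of
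\cite{VFL2012}, four derivatives, envelope moments of the orders that enter its coefficients, and
Cram\'er's condition for the score alone are enough. We bound the remainder by a truncated moment
and construct Bartlett-type corrections of every order with estimated nuisance parameters.
The shifted gamma model shows that the bound is attained and that the moment exponent cannot be
lowered. The results cover Weibull and extreme value models with an unknown endpoint.\\

\noindent {\it Key-words:} Asymptotic expansion; Bartlett-type correction; Cram\'er's condition;
Gradient statistic; Moment conditions; Unknown endpoint.
\end{abstract}

\section{Introduction}

The likelihood ratio, Wald and score tests are usually calibrated by a limiting chi-square law, and
so is the gradient test of \cite{Terrell2002}. The gradient test needs no information matrix, and
its local power is comparable with that of the other three \citep{LemonteFerrari2012}. This paper
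studies how accurate its calibration is and how far it can be improved.

Let $x_1,\ldots,x_n$ be independent observations with density $f(\cdot;\theta)$, where
$\theta=(\theta_1,\theta_2)\in\R^q\times\R^{p-q}$. Put
$\ell(\theta)=n^{-1}\sum_i\log f(x_i;\theta)$ and $U=\partial\ell/\partial\theta$. If
$\widehat\theta$ and $\widetilde\theta$ are the unrestricted and restricted likelihood estimators
for the hypothesis $\mathcal H_0:\theta_1=\theta_{10}$, the gradient statistic is
\[
S=nU(\widetilde\theta)^\top(\widehat\theta-\widetilde\theta).
\]
\cite{VFL2012} expanded the null distribution function of $S$ to order $n^{-1}$, with remainder
$o(n^{-1})$, and deduced a Bartlett-type correction by the method of \cite{CordeiroFerrari1991}.
They work under the regularity conditions of \cite{Hayakawa1977}, expand the characteristic
function by a Bayesian shrinkage argument, and invert it term by term.

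The standard justification of such expansions, to any order, is due to
\cite{BhattacharyaGhosh1978} and \cite{ChandraGhosh1979}. At order $n^{-1}$ it asks for at least
four moments of every log-likelihood derivative that enters the statistic, an envelope on a fixed
neighbourhood of the true parameter, and a joint Cram\'er condition for the derivatives. The
coefficients involve much less: the fourth derivative, for instance, enters only through its mean.
Moreover, no fixed-neighbourhood envelope exists in models with an unknown endpoint, although their
first-order theory can be regular \citep{Smith1985,BucherSegers2017}.

Weaker conditions are known for asymptotically normal statistics. The closest work is that of
\cite{Chibisov1973,Chibisov1980}, who gave weights to the sample means in a stochastic expansion,
required fewer moments of those with high weight, and omitted some of them from Cram\'er's
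condition. We take the idea of weights from him. Related reductions of the moment conditions are in
\cite{Hall1987} and \cite{BhattacharyaGhosh1988}, and partial Cram\'er conditions are in
\cite{BaiRao1991} and \cite{WeiHuBai2025}. We know of no result for chi-square likelihood
statistics that combines weighted moments with a parameter-dependent support, or that determines the
order of the error when the moments fail.

Here we obtain the expansion of every order from a single moment of a local scale function, with a
remainder bound that is attained. In the shifted gamma model with shape $\alpha$, for example, the
expansion to order $n^{-1}$ holds for $\alpha>4$. For $2<\alpha<4$ it is false, and the chi-square
error has exact order $n^{1-\alpha/2}$. The proof works with the Taylor coefficients of the local
log-likelihood. We cut their range into cells, apply Fourier inversion on each cell, and control the
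Taylor remainder in mean.

Section \ref{main} states the expansions and the corrections. Section \ref{one} treats
one-parameter models and shows that the results are sharp. Section \ref{nuis} gives examples with
nuisance parameters, and Section \ref{disc} discusses the scope of the results. The proofs are in
two appendices.

\section{The main result}\label{main}

Let $\theta_0=(\theta_{10},\theta_{20})$ be the true value, an interior point of the parameter
space. Write $D^j$ for the array of $j$th derivatives in $\theta$, $|\cdot|$ for the Euclidean
norm, and $V_j(x)=D^j\log f(x;\theta_0)$. Expectations involving $V_j$ refer to one observation.
We assume throughout that
\[
E(V_1)=0,\qquad K=E(V_1V_1^\top)=-E(V_2)\ \text{is positive definite}.
\]
A joint moment of $V_{j_1},\ldots,V_{j_l}$ is said to have weight $j_1+\cdots+j_l$.

We take $\widehat\theta$ and $\widetilde\theta$ to be the local maximisers nearest to $\theta_0$ of
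$\ell$ and of its restriction to $\mathcal H_0$. If one of them does not exist, $S$ may be defined
arbitrarily. When there are no secondary local maxima, as for a strictly concave $\ell$, this
convention selects the maximum likelihood estimators whenever they are interior points. Our results
also apply to any estimators that differ from these on an event whose probability is of the order
of the remainder.

We use the following conditions.
\begin{description}
\item[(A$_d$)] There is a measurable function $\rho\ge1$ such that, for almost every $x$ under
$\theta_0$, the function $\log f(x;\cdot)$ has $d$ continuous derivatives on the ball
$|\theta-\theta_0|\le1/\rho(x)$, and $|D^j\log f(x;\theta)|\le\rho(x)^j$ there for $1\le j\le d$.
\item[(C)] $\limsup_{|u|\to\infty}|E\exp(\ii u\cdot V_1)|<1$.
\item[(C$^*$)] With $V'=(V_2,\ldots,V_d)$ and some $c>0$,
\[
\limsup_{|u|\to\infty}\ \sup_{|v|\le c|u|}|E\exp(\ii u\cdot V_1+\ii v\cdot V')|<1.
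\]
\end{description}
The ball in (A$_d$) depends on the observation, so the support can move with $\theta$. A finite
$s$th moment of $\rho$ amounts to $s/j$ moments for the envelope of the $j$th derivative.

Condition (C$^*$) implies (C), and it allows discrete or linearly dependent components in $V'$.
It holds if there is a connected open set of $x$ values on which $f(\cdot;\theta_0)$ is a positive
continuous Lebesgue density, the $V_j$ are continuously differentiable, and no nonzero combination
$u\cdot V_1$ is constant. Indeed, for each unit vector $u_0$ there is a small box on which one
partial derivative of $u_0\cdot V_1$ stays away from zero. If $u/|u|$ is near $u_0$ and $|v|/|u|$
is small, that derivative of the phase has constant sign and exact order $|u|$. For large $|u|$, a
fixed fraction of the box then has phase at distance at least one from any given point modulo
$2\pi$. Compactness of the unit sphere gives (C$^*$).

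Denote the components of $V_1,V_2,\ldots$ by $U_j,U_{jr},\ldots$, and their joint cumulants by
$\kappa_{jrs}=E(U_{jrs})$, $\kappa_{jr,s}={\rm cum}(U_{jr},U_s)$, and so on. Put
$\gamma_{jrs}=\kappa_{jrs}+2\kappa_{jr,s}$ and $K^{-1}=(\kappa^{j,r})$. Let $A=(a^{jr})$ have the
inverse of the nuisance block of $K$ in its lower right corner and zeros elsewhere, and let
$M=(m^{jr})=K^{-1}-A$. Repeated indices are summed from $1$ to $p$. For a matrix $g=(g^{jr})$ define
\begin{align*}
B(g)&=g^{jr}g^{su}\bigl(\kappa_{j,s,ru}+\kappa_{js,ru}+\kappa_{jrs,u}+\tfrac14\kappa_{jrsu}\bigr)\\
&\quad+g^{ju}g^{rv}g^{sw}\bigl(\tfrac13\kappa_{jrs}\kappa_{u,v,w}-\kappa_{jr,s}\kappa_{uv,w}\bigr)\\
&\quad+\tfrac14\gamma_{jrs}\gamma_{uvw}g^{ju}\bigl(g^{rs}g^{vw}+g^{rv}g^{sw}+g^{rw}g^{sv}\bigr).
\end{align*}
Set $\mathcal B=B(K^{-1})-B(A)$ and $\mathcal D=2I_1+3(I_2+I_3+I_4)$, where
\begin{align*}
I_1&=\kappa_{jrs}\kappa_{u,v,w}m^{ju}m^{rv}m^{sw},&
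I_2&=\kappa_{jrs}\gamma_{uvw}m^{jr}m^{su}a^{vw},\\
I_3&=\kappa_{jrs}\gamma_{uvw}\kappa^{s,u}(m^{jr}m^{vw}+2m^{jv}m^{rw}),&
I_4&=(\kappa_{jrsu}+2\kappa_{jrs,u})m^{jr}m^{su}.
\end{align*}
Finally, $G_q$ is the $\chi^2_q$ distribution function.

\begin{Teo}\label{t1}
Assume {\rm(A$_4$)}, $E(\rho^4)<\infty$ and {\rm(C)}. Then there are constants $A_1,A_2,A_3$ such
that, uniformly in $x$,
\begin{equation}\label{first}
\Pr(S\le x)=G_q(x)+\frac1{24n}\sum_{j=0}^3R_jG_{q+2j}(x)+o(n^{-1}),
\end{equation}
with $R_3=A_3$, $R_2=A_2-3A_3$, $R_1=A_1-2A_2+3A_3$ and $R_0=-R_1-R_2-R_3$. If the Bartlett
identities of orders three and four hold, then
\begin{equation}\label{As}
\begin{gathered}
A_1=12\mathcal B+\mathcal D,\qquad A_2=\mathcal D+A_3,\\
A_3=\tfrac14\kappa_{jrs}\kappa_{uvw}\bigl(3m^{jr}m^{su}m^{vw}+2m^{ju}m^{rv}m^{sw}\bigr).
\end{gathered}
\end{equation}
\end{Teo}

Expansion \eqref{first} is the one studied by \cite{VFL2012}. We derive the constants afresh, in a
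form that needs no derivatives of cumulants. The number $\mathcal B$ is the Bartlett constant of
the likelihood ratio statistic \citep{Lawley1956}. Some condition like (C) is unavoidable, since
for Bernoulli observations $S$ has atoms of order $n^{-1/2}$.

For the general result, fix an integer $k\ge0$ and put
\[
\eps_n=nE\min(\eta^{2k+2},\eta^{2k+4}),\qquad \eta=\rho(x_1)/\sqrt n.
\]
Functionals of this kind govern the rate of convergence for sums \citep{Hall1982}. If
$E(\rho^{2k+2})<\infty$, dominated convergence gives $n^{-k-1}\le\eps_n=o(n^{-k})$. If
$E(\rho^{2k+4})<\infty$, then $\eps_n=O(n^{-k-1})$. If $\Pr(\rho>t)\asymp t^{-\alpha}$ with
$2k+2<\alpha<2k+4$, then $\eps_n\asymp n^{1-\alpha/2}$.

\begin{Teo}\label{t2}
Let $E(\rho^{2k+2})<\infty$. There are constants $R_{ij}$, determined by the moments of weight at
most $2i+2$ and satisfying $\sum_jR_{ij}=0$, such that
\[
\Psi_{k,n}(x)=G_q(x)+\sum_{i=1}^kn^{-i}\sum_{j=0}^{3i}R_{ij}G_{q+2j}(x)
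\]
has the following properties.
\begin{itemize}
\item[\rm(a)] Under {\rm(A$_{2k+2}$)} and {\rm(C$^*$)},
$\sup_x|\Pr(S\le x)-\Psi_{k,n}(x)|=o(n^{-k})$. For $k\le1$, {\rm(C)} can replace {\rm(C$^*$)}.
\item[\rm(b)] Under {\rm(A$_{2k+4}$)} and {\rm(C$^*$)},
$\sup_x|\Pr(S\le x)-\Psi_{k,n}(x)|=O(\eps_n)$. For $k=0$, {\rm(C)} can replace {\rm(C$^*$)}.
\end{itemize}
\end{Teo}
\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Theorem \ref{t2} is proved in Appendix 1, and \eqref{first} is part (a) with $k=1$. The constants
\eqref{As} are computed in Appendix 2.
\end{proof}

All the terms of the expansion can be removed, even though they depend on the unknown nuisance
parameter.

\begin{col}\label{c1}
Suppose that the hypotheses of part {\rm(a)} or {\rm(b)} of Theorem \ref{t2} hold for every
$\theta_{20}$ in an open set, on which the moments of weight at most $2k+2$ are infinitely
differentiable. Then there are polynomials $b_i(\theta_2,x)$ in $x$, with smooth coefficients, such
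that
\[
S^*=S\Bigl\{1-\sum_{i=1}^kn^{-i}b_i(\widetilde\theta_2,S)\Bigr\}
\]
satisfies, at each such $\theta_{20}$, $\sup_x|\Pr(S^*\le x)-G_q(x)|=o(n^{-k})$ or $O(\eps_n)$,
respectively. The first polynomial is
\[
b_1=\frac{A_1-A_2+A_3}{12q}+\frac{(A_2-2A_3)x}{12q(q+2)}+\frac{A_3x^2}{12q(q+2)(q+4)}.
\]
\end{col}

For $k=1$, $S^*$ is the corrected statistic of \cite{VFL2012} with estimated coefficients. Its
error is thus $o(n^{-1})$ under (A$_4$), (C) and $E(\rho^4)<\infty$. It is $O(n^{-2})$ under
(A$_6$), (C$^*$) and $E(\rho^6)<\infty$. The corollary is proved in Appendix 2.

\section{The one-parameter case}\label{one}

Let $p=q=1$ and rescale the parameter so that $K=1$. In this section subscripts give orders of
derivatives, so that $\kappa_3=E(V_3)$ and $\kappa_{2,1}={\rm cum}(V_2,V_1)$. With
$\gamma=\kappa_3+2\kappa_{2,1}$, we have $A_3=5\kappa_3^2/4$ and
\begin{align*}
\mathcal B&=\kappa_{1,1,2}+\kappa_{2,2}+\kappa_{3,1}+\tfrac14\kappa_4
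+\tfrac13\kappa_3\kappa_{1,1,1}-\kappa_{2,1}^2+\tfrac34\gamma^2,\\
\mathcal D&=2\kappa_3\kappa_{1,1,1}+9\kappa_3\gamma+3\kappa_4+6\kappa_{3,1}.
\end{align*}

\begin{ex}[Exponential distribution]
When the mean is the parameter, $\kappa_3=4$, $\kappa_{2,1}=-2$, $\kappa_{1,1,1}=2$,
$\kappa_4=-18$, $\kappa_{3,1}=6$ and $\kappa_{2,2}=-\kappa_{1,1,2}=4$. Hence $\mathcal B=1/6$,
$\mathcal D=-2$ and $(A_1,A_2,A_3)=(0,18,20)$, as in \cite{VFL2012}.
\end{ex}

\begin{ex}[Shifted gamma distribution]\label{gam}
Let
\[
f(x;\theta)=(x-\theta)^{\alpha-1}\e^{-(x-\theta)}/\Gamma(\alpha),\qquad x>\theta,
\]
with known $\alpha>2$, and test $\theta=0$. The log-likelihood is strictly concave on its domain
and has a unique maximum. Condition (A$_d$) holds for every $d$ with $\rho(x)=C_d(1+1/x)$, so
$\Pr(\rho>t)\asymp t^{-\alpha}$. Condition (C$^*$) holds by the criterion of Section \ref{main}.
Theorem \ref{t1} therefore applies when $\alpha>4$. By comparison, four moments of $V_4$ exist only
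for $\alpha>16$.

After rescaling, $\kappa_3^2=4(\alpha-2)/(\alpha-3)^2$ and
$\kappa_4=-6(\alpha-2)/\{(\alpha-3)(\alpha-4)\}$. Also $\kappa_{2,1}=-\kappa_3$,
$\kappa_{1,1,1}=2\kappa_3$, $\kappa_{3,1}=-\kappa_4$ and $\kappa_{2,2}+\kappa_{1,1,2}=\kappa_4$.
Thus
\[
A_1=0,\qquad A_2=\frac{3(\alpha^2-4)}{(\alpha-3)^2(\alpha-4)},\qquad
A_3=\frac{5(\alpha-2)}{(\alpha-3)^2}.
\]
\end{ex}

The pole of $A_2$ at $\alpha=4$ reflects a real change in the order of the error.

\begin{Teo}\label{t3}
In Example \ref{gam}, let $2k+2<\alpha<2k+4$. For every sufficiently large fixed $x$ there is
$c(x)>0$ such that, for all large $n$,
\[
c(x)\,n^{1-\alpha/2}\le\Psi_{k,n}(x)-\Pr(S\le x)\le Cn^{1-\alpha/2}.
\]
\end{Teo}
\begin{proof}
See Appendix 2.
\end{proof}

Hence the bound in Theorem \ref{t2}(b) is attained. Since $E(\rho^s)<\infty$ for every $s<\alpha$,
the exponent $2k+2$ in Theorem \ref{t2}(a) cannot be lowered for any $k\ge1$. In particular,
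\eqref{first} fails for $2<\alpha<4$ whatever constants are used, and the test rejects too often at
small nominal levels.

\section{Models with nuisance parameters}\label{nuis}

\begin{ex}[Normal means]
Let $x_i\sim N_q(\mu,\beta I)$ with $\beta$ unknown, and test $\mu=0$. Then
$A_3=I_1=I_2=I_4=0$, $I_3=-2(q+2)$ and $\mathcal B=(q+2)/2$. Hence $A_1=0$ and $A_2=-6(q+2)$.

As a check, $S/(nq)$ has a beta distribution with parameters $q/2$ and $(n-1)q/2$. So $S$ has mean
$q$ and variance $2q-2(q+2)/n+O(n^{-2})$. These agree with the mean $q+A_1/(12n)$ and the variance
$2q+(A_1+A_2)/(3n)$ of the expansion, and with the formulas of \cite{VFL2014}. The general
expression for $A_2$ printed in the preprint \citep{VFL2012} gives $-18q$ here, which is correct
only for $q=1$.
\end{ex}

\begin{ex}[Three-parameter Weibull distribution]
For $x>\mu$, let
\[
\log f=\log\alpha-\alpha\log\sigma+(\alpha-1)\log(x-\mu)-\{(x-\mu)/\sigma\}^\alpha,
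\]
with true shape $\alpha_0>2$. Any subvector of $(\mu,\sigma,\alpha)$ may be tested. Put
$y=x-\mu_0$. Within distance $c\min(1,y)$ of $\theta_0$, derivatives of order $j$ are $O(y^{-j})$
for $y\le1$ and $O(y^{\alpha_0+1})$ for $y\ge1$. Thus (A$_d$) holds with
$\rho=C_d(y^{-1}+y^{\alpha_0+1})$, and $\Pr(\rho>t)\asymp t^{-\alpha_0}$.

The Bartlett identities of order $j<\alpha_0$ hold, because the derivatives of $f$ of that order
are integrable and those of lower order vanish at the endpoint. Condition (C$^*$) holds by the
criterion of Section \ref{main}. So \eqref{first} is valid for $\alpha_0>4$, and the expansion to
order $n^{-k}$ is valid for $\alpha_0>2k+2$.
\end{ex}

\begin{ex}[Extreme value models]
A generalised extreme value law with shape $\xi_0\in(-1/2,0)$ is a reflected Weibull law with
$\alpha_0=-1/\xi_0$, and (A$_d$) is preserved by smooth reparametrisation. For the generalised
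Pareto law with such a shape and scale $\sigma_0$, take $\rho=C_d/(1+\xi_0x/\sigma_0)$, which has
the same tail index. In both models \eqref{first} holds for $-1/4<\xi_0<0$. For
$-1/2<\xi_0<-1/4$, the error of the chi-square approximation is $O(n^{1+1/(2\xi_0)})$.
\end{ex}

\section{Discussion}\label{disc}

The accuracy available for the gradient test is governed by the tail of one function, the local
scale $\rho$. Each further pair of its moments gives one more term of the expansion and one more
correction. Theorem \ref{t3} shows that the rate in between can be a fractional power of $n$, which
comes from the chance that a single observation lies within $n^{-1/2}$ of the endpoint.

The results have limits. They do not cover purely discrete data. When the likelihood has several
local maxima they concern the one nearest to the true value, and it must be checked separately that
a given algorithm finds it. The lower bound is proved for the shifted gamma model only, with
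$\alpha$ not an even integer, and we have not identified the constant that multiplies
$n^{1-\alpha/2}$. That constant would be needed to correct the test when $2<\alpha<4$.

{\small
\appendix

\section*{Appendix 1}
\subsection*{Proof of Theorem \ref{t2}}

Below, $n$ is large, $\br y=(1+|y|^2)^{1/2}$, and $C,c$ are positive constants that may change from
line to line. They do not depend on $n$ or on the variables $a,t,\omega,x$.

The statistic $S$ is invariant under affine reparametrisation. We may therefore take $\theta_0=0$
and $K=I$, with $\mathcal H_0$ still fixing the first $q$ coordinates. This multiplies $\rho$ by a
constant, and $M$ and $A$ become coordinate projections.

Let $m=2k+3$, and in part (a) set $V_m=0$. Define
\[
\eta_i=\rho(x_i)/\sqrt n,\qquad \xi_i=\bigl(n^{-j/2}V_j(x_i)\bigr)_{1\le j\le m},\qquad
Z=\sum_{i=1}^n\xi_i.
\]
A possible value of $Z$ is written $z=(z_1,\ldots,z_m)=(z_1,z')$, and $y$ denotes the first $q$
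coordinates of $z_1$. Put $z_0'=(-I,0,\ldots,0)$. The local log-likelihood
$L_n(h)=n\{\ell(h/\sqrt n)-\ell(0)\}$ has Taylor polynomial $L_Z$, where
$L_z(h)=\sum_jz_j[h,\ldots,h]/j!$.

In part (b), let $\delta_i=\eta_i^{m+1}$. In part (a), let
\[
\delta_i=\eta_i^{m+1}+n^{-k-1}\sup|D^{2k+2}\log f(x_i;\theta)-V_{2k+2}(x_i)|,
\]
the supremum being over $|\theta|\le\min\{n^{-1/4},1/\rho(x_i)\}$. This supremum tends to zero and
is at most $2\rho(x_i)^{2k+2}$. Put $\Delta=\sum_i\delta_i$ and
\[
\bar\eps_n=\eps_n+nE(\delta_1;\eta_1\le1)+(nQ_n)^{-1}.
\]
Here $Q_n=n^{k+1}$ under (C$^*$). Under (C) alone, $Q_n\le n$ is a sequence tending to infinity,
chosen in Lemma \ref{l3}. Then $\bar\eps_n=o(n^{-k})$ in part (a) and $\bar\eps_n=O(\eps_n)$ in
part (b).

\medskip
We first write $S$ as a squared norm. For $a\in\mathbb Z^p$, let $\mathbb B_a$ be the ball
$|h|\le C_0\br a$, with $C_0$ large, and suppose $|z_1-a|_\infty\le1$. Consider a function
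\begin{equation}\label{adm}
L(h)=z_1\cdot h-|h|^2/2+r(h),\qquad |\nabla r|,\ \|\nabla^2r\|\le1/4\ \text{ on }\mathbb B_a.
\end{equation}
It is strictly concave on $\mathbb B_a$. Its unrestricted and restricted maximisers there are the
fixed points of the contractions
\[
\widehat h=z_1+\nabla r(\widehat h),\qquad \widetilde h=A\{z_1+\nabla r(\widetilde h)\}.
\]
Let $J$ be the average of $-\nabla^2L$ over the segment joining them. Then
$\nabla L(\widetilde h)=J(\widehat h-\widetilde h)$. Let $g$ consist of the first $q$ coordinates
of $\nabla L(\widetilde h)$; the others are zero. If $J^{11}$ is the leading $q\times q$ block of
$J^{-1}$, it follows that
\[
\nabla L(\widetilde h)\cdot(\widehat h-\widetilde h)=|T[L]|^2,\qquad T[L]=(J^{11})^{1/2}g.
\]
Put $w=\br a^m(z'-z_0')$ and $\Omega_a=\{z:|z_1-a|_\infty\le1,\ |w|\le c_0\}$. Fix
$0<\gamma_0\le1/(4m)$.

\begin{lemma}\label{l1}
For sufficiently small $c_0,c_1>0$ the following hold.
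\begin{itemize}
\item[\rm(i)] $T(z)=T[L_z]$ is defined on $\Omega_a$. As a function of $(z_1,w)$, $T-y$ vanishes at
$w=0$, its derivatives of each order are bounded uniformly in $a$, and
$\|\partial(T-y)/\partial z_1\|\le1/4$.
\item[\rm(ii)] If $|a|\le n^{\gamma_0}$, $Z\in\Omega_a$ and $\Delta\le c_1\br a^{-m-1}$, then both
estimators exist, $S\ge0$, and $\bigl|S^{1/2}-|T(Z)|\bigr|\le C\br a^{m+1}\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
For $L_z$ we have $r(h)=\br a^{-m}\sum_{j\ge2}w_j[h,\ldots,h]/j!$. This is linear in $w$, and its
$h$-derivatives of positive order are $O(|w|/\br a)$ on $\mathbb B_a$. So \eqref{adm} holds, with
$1/8$ in place of $1/4$, if $c_0$ is small. By implicit differentiation, the functions
$\widehat h-z_1$, $\widetilde h-Az_1$, $g-y$ and $J-I$ have all derivatives $O(1/\br a)$, and they
vanish at $w=0$. Since $|y|\le C\br a$, (i) follows on decreasing $c_0$.

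In (ii), $\eta_i^{m+1}\le\Delta$ gives $\eta_i\le1/(C_0\br a)$ if $c_1$ is small. Also
$C_0\br a/\sqrt n\le n^{-1/4}$. Thus $L_n$ is defined on $\mathbb B_a$, and Taylor's theorem gives
\[
|\nabla(L_n-L_Z)|+\|\nabla^2(L_n-L_Z)\|\le C\br a^m\Delta
\]
there. Hence $L_n$ satisfies \eqref{adm}. Its maximisers in $\mathbb B_a$ are the local maximisers
nearest to zero, also in the original norm because $C_0$ is large. So $S=|T[L_n]|^2$. By the
contraction property, $\widehat h$ and $\widetilde h$ change by $O(\br a^m\Delta)$ when $L_Z$ is
replaced by $L_n$. So do $g$ and $J$, and $|g|\le C\br a$.
\end{proof}

By uniqueness of the fixed points, the definitions of $T$ agree on overlapping cells. Thus $T$ is
smooth near $\mathcal Z=\{z:z'=z_0'\}$.

We next define the terms of the expansion. Let $\zeta=(\zeta_1,\ldots,\zeta_m)$ be dual to $z$, and
give $\zeta_j$ weight $j$. Define polynomials by the formal identities in $\tau$
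\begin{align*}
\exp\Bigl(\sum_j\tau^j\zeta_j\cdot V_j\Bigr)&=\sum_{r\ge0}\tau^rY_r(\zeta),\qquad
\mu_r=E(Y_r)\quad(r\le2k+2),\\
\exp\Bigl\{\tau^{-2}\log\Bigl(1+\sum_{r=2}^{2k+2}\tau^r\mu_r\Bigr)\Bigr\}
&=\e^{\mu_2}\sum_{r\ge0}\tau^rP_r(\zeta).
\end{align*}
Here $\mu_1=0$, $\mu_2=\zeta_1\cdot\zeta_1/2-\zeta_2\cdot I$ and $P_0=1$. The coefficient of
$\tau^r$ in the exponent has weight $r+2$. So, for $r\ge1$, $P_r$ has no constant term, and its
monomials have weight at most $3r$ and of the same parity as $r$. For $r\le2k$, $P_r$ involves only
moments of weight at most $r+2$.

For a polynomial $P$ and a standard normal vector $\mathcal N$ in $\R^p$, put
\[
\Lambda_P(F)=E\{(P(\partial)F)(\mathcal N,z_0')\}.
\]
Then $\Lambda_P(\e^{\zeta\cdot z})=\e^{\mu_2(\zeta)}P(\zeta)$. Let $\phi_q$ be the standard normal
density on $\R^q$.

\begin{lemma}\label{l2}
If $P$ is a monomial of weight $s$, there is a polynomial $\pi_P$, of degree at most $s$ and with
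the parity of $s$, such that $\Lambda_P(F\circ T)=\int F\pi_P\phi_q$ for every smooth $F$ whose
derivatives have polynomial growth.
\end{lemma}
\begin{proof}
For $\lambda\ne0$, replacing $L(h)$ by $\lambda^{-2}L(\lambda h)$ shows that
$T((\lambda^{j-2}z_j)_j)=\lambda^{-1}T(z)$ near $\mathcal Z$. A derivative of $T$ with respect to
$z_{j_1},\ldots,z_{j_l}$, restricted to $\mathcal Z$, is therefore a smooth homogeneous function of
$z_1$ of degree $1+\sum_i(j_i-2)$. It is thus a polynomial of that degree, or zero.

In the chain rule for $P(\partial)(F\circ T)$, each such factor comes with one derivative of $F$.
Since $T=y$ on $\mathcal Z$, we can remove that derivative by integration by parts, which changes
degrees by $\pm1$. The factor then contributes degree at most $2+\sum_i(j_i-2)\le\sum_ij_i$, with
the parity of $\sum_ij_i$. Integrating out the last $p-q$ coordinates lowers degrees by even
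numbers.
\end{proof}

Odd polynomials times $\phi_q$ integrate to zero over the ball $|y|^2\le x$, and a monomial of
degree $2j$ gives a multiple of $G_{q+2j}(x)$. We may therefore define the $R_{ij}$ by
\[
\sum_{j=0}^{3i}R_{ij}G_{q+2j}(x)=\int_{|y|^2\le x}\pi_{P_{2i}}\phi_q.
\]
Taking $F=1$ in Lemma \ref{l2} shows that $\sum_jR_{ij}=0$.

From now on $\zeta=(b+\ii\omega_1,\ii\omega')$, with $b$ real and $|b|\le1$. Let
$\varphi_n(\zeta)=E(\e^{\zeta\cdot\xi_1};\eta_1\le1)$ and
\[
\mathcal R_n=\{\omega:|\omega'|\le\min(nQ_n,\ n^{3/8}|\omega_1|)\}.
\]
Put $e_n(\omega)=\exp\{-c\min(|\omega_1|^2,n)\}$ on $\mathcal R_n$, and $e_n(\omega)=1$ elsewhere.

\begin{lemma}\label{l3}
For suitable $c$ and $Q_n$,
\begin{equation}\label{decay}
|\varphi_n(\zeta)|^{n'}\le Ce_n(\omega),\qquad n/3\le n'\le n.
\end{equation}
There is also a polynomial $P_n^\circ$ of bounded degree, with monomials of odd weight and
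coefficients $O\{\min(1,\sqrt n\,\eps_n)\}$, such that $P=\sum_{r=0}^{2k}n^{-r/2}P_r+P_n^\circ$
satisfies
\begin{equation}\label{edge}
|\varphi_n(\zeta)^n-\e^{\mu_2(\zeta)}P(\zeta)|\le C\eps_n\br\omega^Ce_n(\omega).
\end{equation}
\end{lemma}
\begin{proof}
Since $E(V_1)=0$, we have $\varphi_n(b,0)\le1+CE(\eta^2)\le1+C/n$. This gives \eqref{decay} outside
$\mathcal R_n$. On $\mathcal R_n$ put $u=\omega_1/\sqrt n$ and $v=(n^{-j/2}\omega_j)_{j\ge2}$, so
that $|v|\le\min(Q_n,n^{-1/8}|u|)$. Let $X(u,v)$ be the difference between the values of
$u\cdot V_1+v\cdot V'$ at $x_1$ and at $x_2$. Then
\begin{equation}\label{sym}
\varphi_n(b,0)^2-|\varphi_n(\zeta)|^2\ge\e^{-2}E\{1-\cos X(u,v);\ \eta_1,\eta_2\le1\}.
\end{equation}
It suffices to bound the right side below by $c\min(|u|^2,1)$.

Choose $R$ such that $E\{X(u,0)^2;\rho(x_1),\rho(x_2)\le R\}\ge|u|^2$ for all $u$. On this event
$V_1$ and $V'$ are bounded, and $|v|=o(|u|)$. The required bound follows for $|u|\le u_0$, if $u_0$
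is small.

For $|u|\ge u_0$, dropping the restriction in \eqref{sym} changes the expectation by $o(1)$. So we
need a lower bound for
\[
d(u,v)=\{E(1-\cos X)\}^{1/2}=2^{-1/2}\|\e^{\ii X}-1\|_{L^2}.
\]
This function is even and subadditive, and $d(0,v)\to0$ as $v\to0$. By (C),
$c_2=\inf_{|u|\ge u_0}d(u,0)>0$. Under (C$^*$), the bound holds by assumption for large $|u|$, and
it holds for bounded $|u|$ because $v\to0$.

Under (C) alone, suppose that along a subsequence $|u_n|\ge u_0$, $v_n$ is bounded,
$|v_n|\le n^{-1/8}|u_n|$ and $d(u_n,v_n)\le c'<c_2/2$. We may assume that $v_n$ converges. If
$u_n$ has a bounded subsequence, then $v_n\to0$ and $c_2\le c'$, which is false. Otherwise choose
large $n,l$ with $|u_n-u_l|\ge u_0$. Then
\[
c_2\le d(u_n-u_l,0)\le2c'+d(0,v_n-v_l),
\]
again a contradiction. Thus, for each fixed bound on $|v|$, we have $d\ge c_2/3$ for all large $n$.
A diagonal choice gives $Q_n\to\infty$ with the same property. This proves \eqref{decay}.

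For \eqref{edge}, let $\tau=n^{-1/2}$. We have $|Y_r|\le C\br\zeta^r\rho^r$. On $\{\eta\le1\}$,
Taylor's theorem in $\tau$ gives
\[
\e^{\zeta\cdot\xi_1}=\sum_{r\le m}\tau^rY_r+O(\br\zeta^{m+1}\eta^{m+1}).
\]
Both $E(\eta^{m+1};\eta\le1)$ and $E(\eta^r;\eta>1)$, for $0\le r\le2k+2$, are at most $\eps_n/n$.
Hence
\[
\varphi_n=1+\sum_{r=2}^{2k+2}\tau^r\mu_r+\frac{\beta_n(\zeta)}n
+O\Bigl(\frac{\eps_n\br\zeta^{m+1}}n\Bigr),\qquad \beta_n(\zeta)=n\tau^mE(Y_m;\eta\le1).
\]
The polynomial $\beta_n$ has odd weight $m$ and coefficients $O(\beta)$, where
$\beta=nE(\eta^m;\eta\le1)$. Since $\eta\ge\tau$, we have $\tau\beta\le\eps_n$. By the
Cauchy--Schwarz inequality, $\beta^2\le nE(\eta^{2k+2})\eps_n\le C\eps_n$. Also
$\tau^{2k+2}\le\eps_n$.

If $\br\zeta\le\eps_n^{-c_3}$ with $c_3$ small, we may take the logarithm, multiply by $n$ and
exponentiate. By the three inequalities above,
\[
\varphi_n^n=\e^{\mu_2}\Bigl\{\sum_{r=0}^{2k+1}\tau^rP_r+\beta_n+O(\eps_n\br\zeta^C)\Bigr\}.
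\]
Take $P_n^\circ=\tau^{2k+1}P_{2k+1}+\beta_n$. As $|\e^{\mu_2}|\le C\e^{-|\omega_1|^2/2}$, this
proves \eqref{edge} in that range. Outside it, $1\le\eps_n\br\zeta^{1/c_3}$, and we bound the two
terms of \eqref{edge} separately, using \eqref{decay}.
\end{proof}

Choose a smooth $\psi\ge0$ supported in $[-1,1]^p$ with $\sum_a\psi(z_1-a)=1$. Choose a smooth
$0\le\chi\le1$ that equals one near zero and is supported in $|w|\le c_0$. Put
\[
\psi_a(z)=\psi(z_1-a)\chi(w),\qquad N_a=c_4nQ_n\br a^{-m},
\]
with $c_4$ small. On the cell $\Omega_a$ we take $b=a/|a|$, or $b=0$ if $a=0$. Then
$\e^{-b\cdot z_1}\le C\e^{-|a|}$ on $\Omega_a$.

\begin{lemma}\label{l4}
Let $|a|\le n^{\gamma_0}$. Let $\mathcal L$ be a compactly supported finite measure, or the
difference of such a measure and some $\Lambda_P$. Suppose that
$|\mathcal L(\e^{\zeta\cdot z})|\le H\br\omega^Ce_n(\omega)$ for all $\omega$. Then
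\[
\int_{|t|\le N_a}|\mathcal L(\psi_a\e^{\ii t\cdot T})|\,\dd t\le CH\br a^C\e^{-|a|}.
\]
\end{lemma}
\begin{proof}
Let $F=\psi_a\exp(\ii t\cdot T-b\cdot z_1)$, and let $\widehat F(\omega_1,\bar\omega)$ be its
Fourier transform in the variables $(z_1,w)$. By Fourier inversion,
\[
|\mathcal L(\psi_a\e^{\ii t\cdot T})|\le CH\int|\widehat F(\omega_1,\bar\omega)|\,
\br\omega^Ce_n(\omega)\,\dd\omega_1\dd\bar\omega,\qquad \omega'=\br a^m\bar\omega.
\]
The amplitude in $\widehat F$ has support of bounded diameter, and all its derivatives are
$O(\e^{-|a|})$. The phase is $t\cdot T-\omega_1\cdot z_1-\bar\omega\cdot w$. Put
$\lambda=|t|+|\omega_1|+|\bar\omega|$. By Lemma \ref{l1}(i), the derivatives of the phase of
positive order are $O(\lambda)$, and its gradient has norm at least $c\lambda$ outside the region
\[
|t|/2\le|\omega_1|\le2|t|,\qquad |\bar\omega|\le C|t|.
\]
Outside this region, repeated integration by parts \citep[Theorem 7.7.1]{Hormander1983} gives
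$|\widehat F|\le C_l\e^{-|a|}(1+\lambda)^{-l}$ for every $l$.

Inside it, $|\omega'|\le C\br a^m|t|$. This is at most $Cn^{1/4}|\omega_1|$, and it is at most
$nQ_n$ if $c_4$ is small. So $\omega\in\mathcal R_n$. As $|t|\le n^{k+2}$, we get
$e_n(\omega)\le C_l\br t^{-l}$ for every $l$. The region has volume $O(\br t^C)$, and
$|\widehat F|\le C\e^{-|a|}$ on it. Altogether
$|\mathcal L(\psi_a\e^{\ii t\cdot T})|\le CH\br a^C\e^{-|a|}\br t^{-q-1}$.
\end{proof}

The last lemma is a form of the usual smoothing inequality \citep[Section 11]{BhattacharyaRao1976}.

\begin{lemma}\label{l5}
Let $\sigma$ be a finite measure on $\R^q$, and $\lambda$ a signed measure with density bounded by
$H$. Suppose both are supported in a ball of radius $R$. For $N\ge1$, convex Borel sets $B$ and
$r,s\ge0$,
\begin{align*}
|\sigma(B)-\lambda(B)|&\le C_R\Bigl(\int_{|t|\le N}|\widehat\sigma-\widehat\lambda|\,\dd t
+H/N\Bigr),\\
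\sigma\bigl\{y:\bigl||y|-r\bigr|\le s\bigr\}&\le C_R(s+1/N)\int_{|t|\le N}|\widehat\sigma|\,\dd t.
\end{align*}
\end{lemma}
\begin{proof}
Take a probability density $\mathcal K$ whose transform vanishes for $|t|>N$ and which gives mass
at least $3/4$ to $|y|\le\epsilon=C/N$. Then $|(\sigma-\lambda)*\mathcal K|\le C\Gamma$, where
$\Gamma$ is the first integral. Let $D$ be the supremum of $|\sigma(B)-\lambda(B)|$ over convex
sets. We may restrict it to subsets of the supporting ball, whose boundaries have
$2\epsilon$-neighbourhoods of volume $O(\epsilon)$.

Integrate $(\sigma-\lambda)*\mathcal K$ over the outer $\epsilon$-parallel set of $B$ if
$(\sigma-\lambda)(B)>0$, and over the inner one otherwise. Since $\sigma\ge0$, we obtain
\[
\tfrac34\{|(\sigma-\lambda)(B)|-C_RH\epsilon\}-D/4\le C_R\Gamma.
\]
Taking the supremum gives the first bound.

For the second, let $B$ be the part of the shell inside the supporting ball. Then $\sigma(B)$ is at
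most $4/3$ times the integral of $\sigma*\mathcal K$ over the $\epsilon$-neighbourhood of $B$. That
neighbourhood has volume at most $C_R(s+1/N)$.
\end{proof}

We now prove the theorem in three steps. Let $E_*$ denote expectation restricted to the event
$\max_i\eta_i\le1$, so that $E_*(\e^{\zeta\cdot Z})=\varphi_n(\zeta)^n$.

\medskip\noindent\textbf{Step 1.} With $P$ as in Lemma \ref{l3}, define
\[
\sigma_a(F)=E_*\{\psi_a(Z)F(T(Z))\},\qquad \lambda_a(F)=\Lambda_P(\psi_a\cdot F\circ T).
\]
Both are supported within a bounded distance of the first $q$ coordinates of $a$. The integration
by parts in Lemma \ref{l2} shows that $\lambda_a$ has a density. It is bounded by $\br a^C$ times
the maximum of $C\phi_p$ on the cell, and hence by $C\e^{-|a|}$. For $|a|\le n^{\gamma_0}$,
\eqref{edge} and Lemmas \ref{l4} and \ref{l5} give, uniformly over convex sets $B$ and their
complements,
\begin{equation}\label{s1}
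|\sigma_a(B)-\lambda_a(B)|\le C\br a^C\e^{-|a|}(\eps_n+1/N_a)\le C\bar\eps_n\e^{-|a|/2}.
\end{equation}

\noindent\textbf{Step 2.} We account for the Taylor remainder. Let $|a|\le n^{\gamma_0}$. By
independence and the bound $\varphi_n(b,0)\le1+C/n$,
\begin{equation}\label{tilt}
E_*(\Delta\e^{b\cdot Z_1})\le CnE(\delta_1;\eta_1\le1)\le C\bar\eps_n.
\end{equation}
Markov's inequality therefore gives
\begin{equation}\label{s2}
E_*\{\psi_a(Z);\Delta>c_1\br a^{-m-1}\}\le C\bar\eps_n\e^{-|a|/2}.
\end{equation}
We also claim that, uniformly in $r\ge0$,
\begin{equation}\label{s3}
E_*\bigl\{\psi_a(Z);\bigl||T(Z)|-r\bigr|\le C\br a^{m+1}\Delta\bigr\}\le C\bar\eps_n\e^{-|a|/2}.
\end{equation}

Split the sample into two halves, and write $Z=Z^{(1)}+Z^{(2)}$ and
$\Delta=\Delta^{(1)}+\Delta^{(2)}$. Since $\Delta\le2\max_l\Delta^{(l)}$, it suffices to prove
\eqref{s3} with $2\Delta^{(1)}$ in place of $\Delta$; the other half is treated in the same way.
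Condition on the first half. The conditional law of $Z$, restricted to $\eta_i\le1$ in the second
half, has transform $\e^{\zeta\cdot Z^{(1)}}\varphi_n(\zeta)^{n'}$ with $n'\ge n/3$. By
\eqref{decay}, Lemma \ref{l4} applies with $H=C\exp(b\cdot Z_1^{(1)})$. The second part of Lemma
\ref{l5} then bounds the conditional expectation by
\[
C\br a^C\e^{-|a|}\exp(b\cdot Z_1^{(1)})\,(\Delta^{(1)}+1/N_a).
\]
Integrating over the first half, as in \eqref{tilt}, proves \eqref{s3}.

\medskip\noindent\textbf{Step 3.} For $|a|\le n^{\gamma_0}$, let
\[
\Phi_a=\psi_a(Z)\,1\{\max\nolimits_i\eta_i\le1,\ \Delta\le c_1\br a^{-m-1}\},
\]
and let $\Phi_a=0$ otherwise. Lemma \ref{l1}(ii) and \eqref{s1}, \eqref{s2} and \eqref{s3} give,
for every real $x$,
\[
\bigl|E(\Phi_a;S>x)-\lambda_a(|y|^2>x)\bigr|\le C\bar\eps_n\e^{-|a|/2}.
\]
This also holds for $|a|>n^{\gamma_0}$, because $\lambda_a$ has total variation $O(\e^{-|a|})$.
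Both terms on the left vanish unless $|a|\ge\sqrt{x_+}-C$.

Since $\sum_a\psi_a=1$ near $\mathcal Z$, the measure $\sum_a\lambda_a$ has density $\pi_P\phi_q$.
Its total mass is one. Terms of odd weight contribute nothing on centred balls, so it gives mass
$\Psi_{k,n}(x)$ to $|y|^2\le x$. With $\Phi=\sum_a\Phi_a\in[0,1]$, summation yields
\begin{equation}\label{key}
\bigl|E(\Phi;S>x)-\{1-\Psi_{k,n}(x)\}\bigr|\le C\bar\eps_n\exp(-\sqrt{x_+}/4).
\end{equation}
Taking $x<0$ shows that $E(1-\Phi)\le C\bar\eps_n$. Hence $\Pr(S>x)$ differs from $E(\Phi;S>x)$ by
at most $C\bar\eps_n$, and the theorem follows. \qed

\section*{Appendix 2}
\subsection*{The constants in Theorem \ref{t1}}

We keep the coordinates of Appendix 1 and regard $S=|T|^2$ and
$W=2\{L_z(\widehat h)-L_z(\widetilde h)\}$ as functions of $z$. For $\xi<0$ put
$\varpi=(1-2\xi)^{-1}$ and $\delta=\varpi-1=2\xi\varpi$. The definition of the $R$'s gives
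\begin{equation}\label{mgf}
24\Lambda_{P_2}(\e^{\xi S})=\varpi^{q/2}(A_1\delta+A_2\delta^2+A_3\delta^3).
\end{equation}
The functional $\Lambda_{P_2}$ is the coefficient of $n^{-1}$ in the usual formal expectation. In
that calculation $\bar z_2=z_2+I$ and $z_3$ have order $\tau=n^{-1/2}$, and $z_4$ has order $\tau^2$.

We use the following result of \cite{Lawley1956}; see also \citet[Chapter 7]{McCullagh1987}. If the
Bartlett identities hold up to order four, the formal cumulants of $W$ agree to order $n^{-1}$ with
those of $\{1+\Lambda_{P_2}(W)/(qn)\}\chi_q^2$. This is an algebraic identity among the moments of
weight at most four.

To find $\Lambda_{P_2}(W)$, expand the maximum up to terms of order $\tau^3$:
\[
2L_z(\widehat h)=|z_1|^2+\bar z_2[z_1^2]+\tfrac13z_3[z_1^3]
+\bigl|\bar z_2z_1+\tfrac12z_3[z_1^2]\bigr|^2+\tfrac1{12}z_4[z_1^4],
\]
where brackets denote contraction with repeated arguments. The four correction terms contribute,
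in order,
\begin{gather*}
\kappa_{j,s,js},\qquad \tfrac13\kappa_{jrs}\kappa_{j,r,s}+\kappa_{jjs,s},\\
\kappa_{js,js}-\kappa_{jr,s}\kappa_{jr,s}
+\tfrac14\textstyle\sum_jE(\gamma_{jrs}\mathcal N_r\mathcal N_s)^2,\qquad \tfrac14\kappa_{jjss}.
\end{gather*}
The third follows on splitting $\bar z_2$ into its regression on $z_1$ and a residual. The sum is
$B(K^{-1})$, and the restricted maximum gives $B(A)$ in the same way. Thus
$\Lambda_{P_2}(W)=\mathcal B$ and $\Lambda_{P_2}(\e^{\xi W})=\varpi^{q/2}\mathcal B\delta/2$.

Now write $y=Mz_1$ and $\nu=Az_1$ as vectors in $\R^p$. Up to terms of order $\tau^2$, we have
$W=|y|^2+W_1$ and $\widehat h-\widetilde h=y+h_1$, where
\begin{align*}
W_1&=\bar z_2[z_1^2]-\bar z_2[\nu^2]+\tfrac13(z_3[z_1^3]-z_3[\nu^3]),\\
h_1&=\bar z_2z_1+\tfrac12z_3[z_1^2]-A(\bar z_2\nu+\tfrac12z_3[\nu^2]).
\end{align*}
Along the segment from $\widetilde h$ to $\widehat h$, $S/2$ is the trapezoidal approximation to the
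integral $W/2$ of the derivative of $L_z$. The error formula for that rule gives
\[
S-W=\tfrac16z_3[y^3]+\tfrac12z_3[y^2,h_1]+\tfrac16z_4[y^3,\nu+y/2]+O(\tau^3).
\]
The function $\e^{\xi S}-\e^{\xi W}$ vanishes when $L_z$ is quadratic, so only the terms of $P_2$
containing $\zeta_3$ or $\zeta_4$ act on it. By Gaussian integration by parts, their action is as
follows. Set $z_1=\mathcal N$ and substitute
\[
(\bar z_2)_{jr}=\tau\kappa_{jr,s}\mathcal N_s,\qquad
(z_3)_{jrs}=\tau\kappa_{jrs}+\tau^2\kappa_{jrs,u}\mathcal N_u,\qquad
(z_4)_{jrsu}=\tau^2\kappa_{jrsu}.
\]
Multiply by $1+\tau\kappa_{j,r,s}{\rm He}_{jrs}(\mathcal N)/6$, where ${\rm He}_{jrs}$ is the
Hermite polynomial. Then take the expectation of the coefficient of $\tau^2$.

The factor $\e^{\xi|y|^2}$ produces $\varpi^{q/2}$ and changes the covariance of $y$ to $\varpi M$.
Apart from $\varpi^{q/2}$, the contributions to $\Lambda_{P_2}\{\e^{\xi W}(S-W)\}$ are these.
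\begin{itemize}
\item The leading term $\kappa_{jrs}y_jy_ry_s/6$ multiplies
$\xi W_1/\tau+\kappa_{j,r,s}{\rm He}_{jrs}/6$. By the third Bartlett identity, the average of this
factor over $\nu$ is
\[
\kappa_{j,r,s}(y_jy_ry_s-3\varpi m^{jr}y_s)/(6\varpi)+\xi\gamma_{uvw}y_ua^{vw}.
\]
The contribution is $\varpi^2I_1/6+\delta\varpi I_2/4$.
\item The average over $\nu$ of the $s$th component of $h_1/\tau$ is
$(\gamma_{svw}y_vy_w+m^{su}\gamma_{uvw}a^{vw})/2$. The contribution is
$\varpi^2I_3/4+\varpi I_2/4$.
\item The terms in $\kappa_{jrs,u}$ and $\kappa_{jrsu}$ contribute $\varpi^2I_4/4$.
\end{itemize}
The total is $\varpi^2\mathcal D/12$. Similarly, $\e^{\xi W}(S-W)^2$ contributes $\varpi^3A_3/3$,
with $A_3$ as in \eqref{As}. The left side of \eqref{mgf} is therefore $\varpi^{q/2}$ times
\[
12\mathcal B\delta+2\xi\varpi^2\mathcal D+4\xi^2\varpi^3A_3
=12\mathcal B\delta+\mathcal D(\delta+\delta^2)+A_3(\delta^2+\delta^3).
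\]
Comparing coefficients proves \eqref{As}. \qed

\subsection*{Proof of Corollary \ref{c1}}

First let the $b_i$ be arbitrary polynomials with smooth coefficients. In the coordinates of
Appendix 1, define
\[
T^*(z,\tau)=T\Bigl\{1-\sum_{i=1}^k\tau^{2i}b_i(\tau\widetilde h,|T|^2)\Bigr\}^{1/2}.
\]
Choose $\gamma_0$ small enough for the degrees of the $b_i$. Then, for $|a|\le n^{\gamma_0}$ and
$0\le\tau\le n^{-1/2}$, the difference $T^*-T$ and each of its derivatives in $(z_1,w)$ are
$O(n^{-1/2})$ on $\Omega_a$. So the derivative bounds used in Lemma \ref{l4} hold for $T^*$, with
$1/3$ in place of $1/4$. The proof of Lemma \ref{l1}(ii) also compares the values of
$\widetilde h$, so its conclusion holds for $S^*$ and $T^*(Z,n^{-1/2})$.

Let $\lambda^*_{a,\tau}(F)=\Lambda_P(\psi_a\cdot F\circ T^*)$. The map $y\mapsto T^*$ is close to
the identity. Changing variables and integrating by parts shows that $\lambda^*_{a,\tau}$ and each
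of its $\tau$-derivatives have densities bounded by $C\e^{-|a|}$. Steps 1 to 3 then give
\[
\Pr(S^*\le x)=\sum_{|a|\le n^{\gamma_0}}\lambda^*_{a,n^{-1/2}}(|y|^2\le x)+O(\bar\eps_n).
\]
Expand in $\tau$ to degree $2k+1$, with error $O(n^{-k-1})$, and extend the sum of the coefficients
to all $a$.

The $\tau$-derivatives of $T^*$ at zero are polynomials in $T$ and $\widetilde h$, and
$\widetilde h$ has the same homogeneity as $T$. As in Lemma \ref{l2}, each coefficient has a density
equal to a polynomial times $\phi_q$. Moreover, $T^*$ changes sign when $z_j$ is replaced by
$(-1)^jz_j$ and $\tau$ by $-\tau$. So a term vanishes on centred balls if its weight plus its degree
in $\tau$ is odd. The remaining terms involving $P_n^\circ$ carry a factor $n^{-1/2}$ and are
$O(\eps_n)$.

Each correction term has total mass zero, and $G_{q+2j}-G_q$ is $xG_q'(x)$ times a polynomial.
Hence, uniformly in $x>0$,
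\[
\Pr(S^*\le x)=G_q(x)+xG_q'(x)\sum_{i=1}^kn^{-i}p_i(\theta_{20},x)+O(\bar\eps_n),
\]
where the $p_i$ are polynomials in $x$. Their coefficients are smooth in $\theta_{20}$, because the
normalising coordinates can be chosen smoothly.

The polynomial $b_i$ first appears at order $n^{-i}$. Its contribution there comes from the map
$s\mapsto s\{1-n^{-i}b_i(\theta_{20},s)\}$ acting on the $\chi_q^2$ law, and equals
$xG_q'(x)b_i(\theta_{20},x)$. Thus $p_i-b_i$ depends only on the model and on
$b_1,\ldots,b_{i-1}$, and we can choose the $b_i$ successively so that every $p_i$ vanishes. The
formula for $b_1$ follows from \eqref{first} and $G_{q+2}-G_q=-2xG_q'/q$. \qed

\subsection*{Proof of Theorem \ref{t3}}

The upper bound is Theorem \ref{t2}(b). For the lower bound, use the original parameter, for which
\[
L_n'(h)=\sum_{j=1}^n\Bigl(\frac1{\sqrt n}-\frac{\alpha-1}{\sqrt n\,x_j-h}\Bigr),\qquad
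S=L_n'(0)\widehat h.
\]
Let $L_{n,i}'$ be this sum without its $i$th term. Both functions are decreasing. Fix $x>0$, put
$s=1/(x+1)$, and consider the disjoint events
\[
F_i=\{\sqrt n\,x_i\le s,\ \ \sqrt n\,x_j>s\text{ for }j\ne i,\ \ L_{n,i}'(-1)\le0\}.
\]
On $F_i$ we have $L_n'(-1)\le n^{-1/2}-(\alpha-1)/2<0$, so $\widehat h<-1$. Also
$L_n'(0)\le1-(\alpha-1)/s<-x$. Hence $S>x$. Since we may take $\rho(x_i)\ge1/x_i$, we also have
$\eta_i>1$, and so $\Phi=0$ on $F_i$.

Now $L_{n,i}'(-1)\le L_{n,i}'(0)+n^{-1}\sum_j(\alpha-1)x_j^{-2}$, and the right side converges in
law to $N(K,K)$. Further, $n\Pr(\sqrt n\,x_1\le s)\sim n^{1-\alpha/2}s^\alpha/\Gamma(\alpha+1)$,
which tends to zero. By independence, for all large $n$,
\[
\Pr\Bigl(\bigcup\nolimits_iF_i\Bigr)\ge c\,(x+1)^{-\alpha}n^{1-\alpha/2},
\]
with $c$ independent of $x$. Combining this with \eqref{key} and $\bar\eps_n=O(n^{1-\alpha/2})$
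gives
\[
\Pr(S>x)-\{1-\Psi_{k,n}(x)\}\ge n^{1-\alpha/2}\bigl\{c\,(x+1)^{-\alpha}-C\e^{-\sqrt x/4}\bigr\}.
\]
The expression in braces is positive for all large $x$. \qed

}

\end{document}
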